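\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\IN}{\mathbb N}
\newcommand{\ma}[1]{\mathcal{#1}}
\newcommand{\pda}{\textsc{pda}}
\newcommand{\dpda}{\textsc{dpda}}
\newcommand{\oca}{\textsc{oca}}
\newcommand{\doca}{\textsc{doca}}
\newcommand{\eq}{\mathsf{Eq}}
\newcommand{\turn}{\mathsf{turn}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\qed}{\nolinebreak\hfill$\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\emph{Proof.}}{\qed\bigskip}

\begin{document}
\title{Linearity and Turn Complexity of\\ Deterministic Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A pushdown automaton makes a turn when its store, after growing, begins to shrink. The languages accepted with one turn are the linear ones. We study the number of turns that nondeterministic automata need in order to accept \emph{deterministic} context-free languages.
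We prove that it is undecidable whether a deterministic context-free language is linear. In fact, no algorithm separates the deterministic one-counter automata whose language can be accepted in one turn from those whose language requires a number of turns proportional to the input length.
The method yields an analogue, for deterministic languages, of Greibach's general undecidability theorem. It covers, among others, the metalinear, one-counter and Petri net languages.
We also show that deterministic languages have no gap between a constant and a linear number of turns, although deterministic automata do. There are deterministic languages of turn complexity $\Theta(n^\alpha)$ for each rational $0<\alpha<1$, of turn complexity $\Theta(\lg^{(j)}n)$ and $\Theta(\lg^*n)$, and of unbounded turn complexity below any given computable function that tends to infinity.
\end{abstract}

\section{Introduction}

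The number of turns is one of the oldest complexity measures for pushdown automata. It was introduced by Ginsburg and Spanier~\cite{GS66}. Automata with one turn accept exactly the \emph{linear} languages, and automata with a bounded number of turns accept the \emph{ultralinear} languages. Whether the language of a given pushdown automaton is linear, or ultralinear, cannot be decided~\cite{Gre66,GS66}.

Pighizzini~\cite{Pig26a} recently studied the number of turns as a function of the input length, charging each accepted string for its cheapest accepting computation. He proved that it is undecidable whether a one-counter automaton works in a bounded number of turns. He also found languages for which the number of turns needed grows as $\lg^{(j)}n$ (the logarithm composed $j$ times) or as $\lg^*n$ (the iterated logarithm). His automata rely on guessing an error in the input. In a sequel~\cite{Pig26b} he showed that both phenomena disappear for automata accepting bounded languages. He also showed that intermediate growth disappears if all accepting computations are charged. In particular, a deterministic automaton that makes $o(n)$ turns makes only a bounded number of them.

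This leaves the case of deterministic \emph{languages}, where much is decidable. Regularity, that is, acceptance with no turns, was shown decidable by Stearns~\cite{Ste67}, and equivalence by S\'enizergues~\cite{Sen01}. Deciding whether a deterministic language lies in a given subfamily is known as a \emph{containment problem}~\cite{Val73,FG78}. The usual route to undecidability, Greibach's theorem~\cite{Gre68}, is not available for such problems: it builds a language that is regular exactly on the positive instances, and here regularity is decidable. For linearity, Greibach~\cite{Gre79} gave a polynomial-time algorithm in the case of real-time deterministic automata accepting by final state and empty store. As far as we know, the general case has been open since then.

The question is not one about deterministic one-turn automata, since a language can be deterministic and linear without having such an automaton~\cite{ABB97}. For instance, to check that some block of the input has the form $a^nb^n$, a deterministic automaton tests the blocks one after another, while a nondeterministic one tests a single block.

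\smallskip

After some preliminaries and a lower bound lemma in Section~\ref{sec:prel}, we prove in Section~\ref{sec:lin} that linearity of deterministic context-free languages is undecidable. This holds already for deterministic one-counter automata, and even under the promise that the language either is linear or requires $\Omega(n)$ turns. Hence every bound on the number of turns that is positive and $o(n)$ gives an undecidable containment problem.

In Section~\ref{sec:families} we extend the argument to a general theorem in the style of~\cite{Gre68}. For example, containment is undecidable for every full trio that includes the one-counter languages but not all context-free languages.

The second part of the paper concerns growth rates. In Section~\ref{sec:skip} we construct deterministic languages in which a nondeterministic automaton can skip almost all the turns unless the input is very long. As a first application, we show that ultralinearity of deterministic languages is $\Sigma^0_2$-complete. In Section~\ref{sec:hie} we prove that every nondecreasing, unbounded function $f(n)\le n$ that is computable in polynomial time and satisfies $f(2n)=O(f(n))$ is the turn complexity of a deterministic language. Thus all the levels of the hierarchy of~\cite{Pig26a} occur among deterministic languages.

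Both parts use the same idea. A deterministic automaton can let the outcome of a test decide which of two incompatible checks it performs on the following input. A nondeterministic automaton can omit the test if its outcome is irrelevant, or can be recovered in another way. Whether this is so depends on the two checks \emph{together}, and together they can describe an arbitrary computation. The encodings of computations that we use are classical. They come from Hartmanis~\cite{Har67}, from Baker and Book~\cite{BB74}, and from the work on regular separability~\cite{SW76,Hun82,CL17}.

\section{Preliminaries}
\label{sec:prel}

For standard notions we refer to~\cite{HU79}. The reversal of a string $w$ is denoted by $w^R$, and $\eq=\{a^nb^n\mid n>0\}$.

As in~\cite{Pig26a}, a \emph{pushdown automaton} (\pda) is nondeterministic and accepts by empty store. Each move reads one symbol or none, and replaces the top of the store by a string. According to its effect on the height of the store, a move is \emph{increasing}, \emph{stationary} or \emph{decreasing}. A \emph{turn} is an increasing move followed, possibly after some stationary moves, by a decreasing one. A \pda\ is \emph{$k$-turn} if no accepting computation has more than $k$ turns, and \emph{finite-turn} if it is $k$-turn for some $k$. A \emph{one-counter automaton} (\oca) has only one pushdown symbol besides the bottom marker.

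The deterministic versions (\dpda, \doca) accept by final state and may have $\varepsilon$-moves. The languages of \dpda s are called \emph{deterministic}. We may assume that a \dpda\ never blocks, loops or empties its store, and that whenever it is about to read a symbol, its state tells whether the prefix read so far is accepted~\cite[Ch.~10]{HU79}.

\begin{definition}
A \pda\ $\ma M$ accepts a string \emph{in $t$ turns} if it has an accepting computation on it with at most $t$ turns. We write $\turn_{\ma M}(n)$ for the least $t$ such that $\ma M$ accepts in $t$ turns all strings of its language of length at most $n$.

A language $L$ is \emph{accepted in $t(n)$ turns} if some \pda\ for $L$ accepts each $w\in L$ in $t(|w|)$ turns. It \emph{requires $\Omega(f(n))$ turns} if $\turn_{\ma M}(n)=\Omega(f(n))$ for every \pda\ $\ma M$ accepting $L$. It has \emph{turn complexity $\Theta(f(n))$} if, in addition, it is accepted in $O(f(n))$ turns.
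\end{definition}

Our lower bounds hold for all large $n$, with constants that depend on the automaton. Since turns can be counted in the finite control, a language accepted in a constant number $k$ of turns has a $k$-turn \pda. By the Greibach normal form, every context-free language is accepted in $O(n)$ turns.

All our lower bounds come from the next lemma. It is a variant of~\cite[Lemma~3]{Pig26a}, in which the witness strings have length of order $k\ell$ rather than $\ell$.\footnote{As a by-product, the language $\mathsf{L_{sq}}$ of~\cite{Pig26a} requires $\Omega(\sqrt n)$ turns. This matches the upper bound proved there.} The counting in the proof is that of Ogden's lemma with excluded positions~\cite{BM82,DK99}.

\begin{lemma}
\label{lem:lower}
For each \pda\ $\ma M$, accepting a language $L$, there is a constant $c$ with the following property. Let $k\ge1$ and let $y_0,\ldots,y_k$ be strings containing neither $a$ nor $b$, with $y_1,\ldots,y_{k-1}$ nonempty and $\ell=|y_0\cdots y_k|\ge k$. Suppose that, for all $s_1,\ldots,s_k\in\{a,b\}^+$,
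\[
y_0s_1y_1\cdots s_ky_k\in L\quad\mbox{if and only if}\quad s_1,\ldots,s_k\in\eq .
\]
Then $\turn_{\ma M}(c\ell)\ge k/2$.
\end{lemma}
\begin{proof}
Take the standard grammar of $\ma M$, whose variables are triples $[pXq]$~\cite[Ch.~5]{HU79}. Apart from the start productions, each production corresponds to a move. Its right-hand side is the symbol read, if any, followed by one variable for each symbol written on the store. Derivation trees correspond to accepting computations. Each node labeled by a triple corresponds to a segment of the computation that reads the yield of the node and ends with a decreasing move.

Let $r$ be the number of variables, let $d\ge2$ bound the number of children of a node, and put $c_0=2rd^{r+1}$ and $N=\lceil c_0\ell/k\rceil$. The string
\[
w=y_0a^Nb^Ny_1\cdots a^Nb^Ny_k
\]
is in $L$ and has length at most $c\ell$, where $c=2c_0+3$. Fix an accepting computation on $w$ and its derivation tree.

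Call a block $a^Nb^N$ \emph{active} if some node has a nonempty factor of the block as its yield, and has in its subtree a production with at least two variables on the right. The segment of such a node contains an increasing move and ends with a decreasing one, so it contains a turn. Nodes obtained from different blocks have disjoint segments. It therefore suffices to show that at least $k/2$ blocks are active.

Suppose not. Call \emph{marked} the leaves of the inactive blocks, and \emph{fixed} the $\ell$ leaves of $y_0,\ldots,y_k$. There are more than $kN\ge c_0\ell$ marked leaves. A \emph{pump} is a pair of nodes $\nu,\nu'$ with the same variable, where $\nu'$ is a proper descendant of $\nu$. It is \emph{good} if the leaves below $\nu$ but not below $\nu'$ include a marked leaf and no fixed leaf.

\smallskip
\emph{There is no good pump.} Suppose that $\nu,\nu'$ is one, and write the yield of $\nu$ as $vzv'$, where $z$ is the yield of $\nu'$. Each of $v,v'$ is empty or lies within one block. Repeating the pump gives a string $y_0s_1y_1\cdots s_ky_k\in L$, so all the new blocks $s_i$ are in $\eq$. Hence neither $v$ nor $v'$ contains both letters. The block containing the marked leaf gains equally many $a$'s and $b$'s, so $v=a^p$ and $v'=b^p$ both lie in it, with $p>0$. As $v'$ is nonempty, some production on the path from $\nu$ to $\nu'$ has a variable to the right of the path, and so has at least two variables. The block is thus active, a contradiction.

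\smallskip
\emph{Counting the marked leaves.} A subtree without fixed leaves has at most $d^r$ marked leaves. Otherwise, descend from its root, always choosing a child with the most marked leaves below it. Their number drops at more than $r$ nodes, and two of these nodes form a good pump.

Now group the internal nodes that have a fixed leaf below them, according to the set of fixed leaves below them. Any two such sets are nested or disjoint, so there are fewer than $2\ell$ groups. Each group lies on a path. Every marked leaf belongs to a maximal subtree without fixed leaves; call the parent of this subtree \emph{loaded}. Two loaded nodes of the same group with the same variable would form a good pump. So each group has at most $r$ loaded nodes, and there are at most $2\ell\cdot r\cdot d\cdot d^r=c_0\ell$ marked leaves. This is a contradiction.
\end{proof}

\section{Undecidability of Linearity}
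\label{sec:lin}

A \emph{register machine} $\ma T$ has a finite set $Q$ of states, including an initial state $q_0$, an accepting state and a rejecting state. Its configurations are the pairs $(q,n)$ with $q\in Q$ and $n\ge1$, and it starts in $(q_0,1)$. Accepting and rejecting configurations have no successor. Any other configuration $(q,n)$ has one successor $(q',\rho n)$, where $\rho n$ is an integer, and $q'$ and $\rho\in\{1,2,3,\frac12,\frac13\}$ depend only on $q$ and $n\bmod 6$.

These are two-counter machines with the counters stored as $2^i3^j$, and they simulate Turing machines~\cite[Ch.~14]{Min67}. Consequently, the register machines that accept and those that reject are \emph{recursively inseparable}: no decidable set contains all of the former and none of the latter~\cite{Rog67}.

We begin with a form of the known argument for the undecidability of regular separability~\cite{SW76,Hun82,CL17}.

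\begin{lemma}
\label{lem:AB}
From a register machine $\ma T$ one can construct \doca s accepting languages $A,B$ over an alphabet $\Delta$ such that:
\begin{enumerate}
\item the complements of $A$ and $B$ are accepted by $1$-turn \oca s;
\item if $\ma T$ accepts, then $A\cap B\ne\emptyset$;
\item if $\ma T$ rejects, then there is a regular language $R$ with $A\subseteq R$ and $R\cap B=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta=Q\cup\{e\}$ and write $(q,n)$ as $qe^n$. A string in $(Qe^+)^+$ is then a sequence $\gamma_0\cdots\gamma_t$ of configurations. For $0\le i<t$, say that \emph{step $i$ is correct} if $\gamma_{i+1}$ is the successor of $\gamma_i$. Let $A$ consist of the sequences in which $\gamma_0=q_0e$ and all even steps are correct. Let $B$ consist of those in which $\gamma_t$ is accepting and all odd steps are correct.

A step can be tested deterministically with one counter and one turn. While reading $qe^n$, store $\lfloor n/6\rfloor$ in the counter and $n\bmod6$ in the control. While reading the next configuration, decrement the counter once for every $6\rho$ letters $e$, and check the state and the remainder in the control. Steps of equal parity involve different configurations, so \doca s accept $A$ and $B$. Membership in either complement is a regular condition or is witnessed by a single incorrect step, which can be guessed. This proves the first statement. An accepting computation of $\ma T$ belongs to $A\cap B$, which proves the second.

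Suppose that $\ma T$ rejects, with computation $\eta_0\cdots\eta_m$. Let $R$ consist of the sequences $\eta_0\cdots\eta_i$ with $i\le m$, together with the sequences that begin with the configurations $\eta_0,\ldots,\eta_i$ for an odd $i\le m$ and have an incorrect step $i$. Since $\eta_0,\ldots,\eta_m$ are fixed strings, $R$ is regular. No sequence in $R$ is in $B$. A sequence in $A$ starts with $\eta_0$, and either all its steps are correct or its first incorrect step is odd. In both cases it is in $R$.
\end{proof}

We now use strings over $\Delta$ to annotate the outcomes of tests. Let $a$, $b$ and the two square brackets be new symbols, and consider the strings
\[
s_1[w_1]\,s_2[w_2]\cdots s_k[w_k],\qquad k\ge0,\quad s_j\in\{a,b\}^+,\quad w_j\in\Delta^* .
\]
Let $p_j$ be the truth value of ``$s_j\in\eq$''. The annotation $w_j$ is \emph{wrong} if
\[
(p_j\mbox{ is true and }w_j\notin A)\quad\mbox{or}\quad(p_j\mbox{ is false and }w_j\notin B).
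\]
The language $L_{\ma T}$ consists of the strings of this form in which \emph{some annotation is wrong or all the $p_j$ are true}.

If $A$ and $B$ have a regular separator, a finite automaton can read the value $p_j$ from any annotation that is not wrong. If they share a string, that annotation reveals nothing and every test must be carried out.

\begin{theorem}
\label{th:main}
From a register machine $\ma T$ one can construct a \doca\ accepting $L_{\ma T}$. Furthermore:
\begin{itemize}
\item if $\ma T$ rejects, then $L_{\ma T}$ is accepted by a $1$-turn \oca;
\item if $\ma T$ accepts, then $L_{\ma T}$ requires $\Omega(n)$ turns.
\end{itemize}
\end{theorem}
\begin{proof}
For each $j$, the \doca\ computes $p_j$ and clears its counter. It then runs on $w_j$ the \doca\ for $A$ if $p_j$ is true, and the one for $B$ otherwise, and clears its counter again. Its control checks the form of the input, and records whether a wrong annotation or a false $p_j$ has occurred.

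Suppose that $\ma T$ rejects, and let $R$ be as in Lemma~\ref{lem:AB}. If $w_j\in R$, then $w_j\notin B$, so $w_j$ is wrong exactly when $p_j$ is false or $w_j\notin A$. If $w_j\notin R$, then $w_j\notin A$, so $w_j$ is wrong exactly when $p_j$ is true or $w_j\notin B$. In particular, if $w_j$ is not wrong, then $p_j$ is true if and only if $w_j\in R$. Hence a string of the required form is in $L_{\ma T}$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] for some $j$, $w_j\in R$ and $p_j$ is false;
\item[(b)] for some $j$, $w_j\notin R$ and $p_j$ is true;
\item[(c)] for some $j$, $w_j\in R$ and $w_j\notin A$;
\item[(d)] for some $j$, $w_j\notin R$ and $w_j\notin B$;
\item[(e)] for all $j$, $w_j\in R$.
\end{enumerate}
An \oca\ guesses one condition and, except in~(e), an index $j$. Its finite control checks the form of the input and membership in $R$. Conditions (a) and~(b) need one turn on $s_j$, conditions (c) and~(d) need one turn on $w_j$, and condition~(e) needs none.

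Suppose that $\ma T$ accepts, and fix $w\in A\cap B$. This annotation is never wrong. Hence $s_1[w]\cdots s_k[w]\in L_{\ma T}$ if and only if $s_1,\ldots,s_k\in\eq$. Let $\ma M$ be any \pda\ for $L_{\ma T}$. Lemma~\ref{lem:lower}, with $y_0=\varepsilon$ and $y_1=\cdots=y_k=[w]$, gives
\[
\turn_{\ma M}\bigl(c(|w|+2)k\bigr)\ge k/2\qquad\mbox{for all }k\ge1 .
\]
As $\turn_{\ma M}$ is nondecreasing, it is $\Omega(n)$.
\end{proof}

\begin{corollary}
\label{cor:undec}
Each of the following properties of the language of a given \doca\ is undecidable:
\begin{itemize}
\item being linear;
\item being accepted in $k$ turns, for any fixed $k\ge1$;
\item being ultralinear;
\item being accepted in $t(n)$ turns, for any fixed function with $1\le t(n)=o(n)$.
\end{itemize}
\end{corollary}
\begin{proof}
Each property holds for $L_{\ma T}$ if $\ma T$ rejects and fails if $\ma T$ accepts. A decision procedure would contradict recursive inseparability.
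\end{proof}

The range of bounds is optimal: acceptance in $0$ turns is decidable~\cite{Ste67}, and $O(n)$ turns always suffice.

The result also shows that Greibach's algorithm~\cite{Gre79} needs both of its hypotheses, real time and empty store. If we append an endmarker to $L_{\ma T}$, our \doca\ can empty its store by $\varepsilon$-moves when it accepts. On the other hand, $L_{\ma T}$ is accepted by final state by a real-time \dpda, which pushes a fresh bottom marker instead of clearing the counter.

\section{Other Families of Languages}
\label{sec:families}

The equivalence with conditions (a)--(e) does not depend on the meaning of the values $p_j$. We now exploit this freedom.

A \emph{full trio} is a family of languages closed under morphisms, inverse morphisms and intersection with regular languages. The context-free languages of \emph{finite index} form the smallest family that contains the linear languages and is closed under substitution~\cite{GS68,Ber79}. Let $\ma O$ be the family of languages accepted by \oca s, and $\ma O_1$ the family of those accepted by $1$-turn \oca s.

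\begin{definition}
Let $\ma C$ be $\ma O$ or $\ma O_1$. A \emph{$\ma C$-test} is a deterministic language $P\subseteq\Sigma^+$ such that both $P$ and its complement are in $\ma C$. We write $\Int(P)$ for the set of strings in $\Sigma^*$ all of whose nonempty prefixes are in $P$. A language is \emph{$\ma C$-testable} if it equals $h(\Int(P)\cap S)$ for a $\ma C$-test $P$, a regular language $S$ and a morphism $h$.
\end{definition}

\begin{lemma}
\label{lem:testable}
Every context-free language is $\ma O$-testable. Every context-free language of finite index is $\ma O_1$-testable.
\end{lemma}
\begin{proof}
Take an alphabet of brackets of finitely many types, with one special pair $\vdash,\dashv$. A closing bracket has as its \emph{partner} the earlier opening bracket, if there is one, such that the factor between them is well parenthesized when types are ignored. Let $P$ consist of the strings that end either with an opening bracket, or with a closing bracket having a partner of the same type.

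A \dpda\ accepts $P$ by pushing opening brackets and popping, when possible, at closing ones. An \oca\ can guess the partner of the last symbol and verify the guess. By simulating the height of the store of this \dpda, it can also verify that there is no partner. So $P$ is an $\ma O$-test. A string $x$ without special brackets is a Dyck word if and only if ${\vdash}x{\dashv}\in\Int(P)$. The first statement now follows from the Chomsky--Sch\"utzenberger theorem, by which each context-free language is a morphic image of the intersection of a Dyck language with a regular language.

Let $P_1$ consist of the strings of $P$ in which no opening bracket comes after a closing one. On strings of this shape the verifications above take one turn, so $P_1$ is an $\ma O_1$-test. Given a linear grammar, use one type of bracket for each production $X\to\alpha Y\beta$ or $X\to\alpha$. Let $h$ map its opening bracket to $\alpha$ and its closing bracket to $\beta$ (to $\varepsilon$ in the second case), and let $h$ erase the special brackets. Let $S$ consist of the strings ${\vdash}xy{\dashv}$ in which $x$ lists the opening brackets of a complete derivation and $y$ is any string of nonspecial closing brackets. The grammar generates $h(\Int(P_1)\cap S)$. So linear languages are $\ma O_1$-testable.

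It remains to prove closure under substitution. Let $K=h(\Int(P')\cap S)$ with $P'\subseteq\Sigma^+$. For each letter $\lambda$ of $K$, let $K_\lambda=h_\lambda(\Int(P_\lambda)\cap S_\lambda)$ with $P_\lambda\subseteq\Sigma_\lambda^+$. Here $P'$ and the $P_\lambda$ are $\ma O_1$-tests, and we may assume that their alphabets are disjoint. Add a symbol $\diamond$, and let $P''$ consist of the strings that
\begin{itemize}
\item end with $\diamond$; or
\item end with a letter of $\Sigma$ and have their projection on $\Sigma$ in $P'$; or
\item end with a letter of some $\Sigma_\lambda$ and have their longest suffix over $\Sigma_\lambda$ in $P_\lambda$.
\end{itemize}
A \dpda\ for $P''$ simulates the one for $P'$ on the letters of $\Sigma$. On each maximal factor over $\Sigma_\lambda$ it runs the one for $P_\lambda$ above a marker, and afterwards it erases this part of the store. To accept $P''$ or its complement, an \oca\ guesses the kind of the last letter and runs at most one $1$-turn \oca. So $P''$ is an $\ma O_1$-test.

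Obtain $S''$ from $S$ by the regular substitution that replaces each $\sigma\in\Sigma$ by $\sigma\diamond S_{\lambda_1}\cdots\diamond S_{\lambda_m}$, where $h(\sigma)=\lambda_1\cdots\lambda_m$. Let $h''$ agree with $h_\lambda$ on each $\Sigma_\lambda$ and erase all other letters. Then $h''(\Int(P'')\cap S'')$ is the result of substituting the languages $K_\lambda$ into $K$.
\end{proof}

\begin{theorem}
\label{th:trio}
Let $\ma F$ be a full trio satisfying one of the following conditions:
\begin{enumerate}
\item $\ma O_1\subseteq\ma F$, and some context-free language of finite index is not in $\ma F$;
\item $\ma O\subseteq\ma F$, and some context-free language is not in $\ma F$.
\end{enumerate}
Then it is undecidable whether the language of a given \dpda\ belongs to $\ma F$.
\end{theorem}
\begin{proof}
Let $\ma C=\ma O_1$ in the first case and $\ma C=\ma O$ in the second. By Lemma~\ref{lem:testable} and the closure properties of $\ma F$, there is a $\ma C$-test $P\subseteq\Sigma^+$ with $\Int(P)\notin\ma F$. Fix it.

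Given a register machine $\ma T$, take $A,B\subseteq\Delta^*$ from Lemma~\ref{lem:AB}, with $\Sigma$, $\Delta$ and the square brackets pairwise disjoint. Consider the strings $\sigma_1[w_1]\cdots\sigma_k[w_k]$ with $\sigma_j\in\Sigma$ and $w_j\in\Delta^*$, and let $p_j$ be the truth value of ``$\sigma_1\cdots\sigma_j\in P$''. Define wrong annotations as in Section~\ref{sec:lin}. Let $L$ consist of the strings in which some annotation is wrong or all the $p_j$ are true.

We can construct a \dpda\ for $L$. It simulates the \dpda\ for $P$ on the letters $\sigma_j$, so it knows $p_j$ before reading $w_j$. It tests $w_j$ using a counter kept above a marker, and then erases this counter.

If $\ma T$ rejects, $L$ is again described by conditions (a)--(e). Conditions (a) and~(b) are verified by running an automaton for the complement of $P$, or for $P$, on $\sigma_1\cdots\sigma_j$. Hence $L\in\ma C\subseteq\ma F$.

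If $\ma T$ accepts, take $w\in A\cap B$ and the morphism $\varphi(\sigma)=\sigma[w]$. Then $\varphi^{-1}(L)=\Int(P)$, so $L\notin\ma F$. Recursive inseparability concludes the proof.
\end{proof}

The first condition applies to the metalinear languages and to each level of the hierarchy obtained by iterated substitution of linear languages~\cite{Ber79}. It also applies to the languages of reversal-bounded multicounter machines~\cite{Iba78}, and to those of Petri nets with silent transitions and final markings~\cite{May84}. These last two families are effectively closed under the trio operations and intersection, and have a decidable emptiness problem. They cannot contain the language of marked palindromes, since otherwise disjointness of linear languages would be decidable.

The second condition applies to $\ma O$ itself. It also applies to the union of all full trios properly contained in the context-free languages. So it is undecidable whether a deterministic language generates all context-free languages as a full trio.

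\section{Skipping Turns}
\label{sec:skip}

In Theorem~\ref{th:main}, a single annotation that reveals nothing can be repeated at will, and this forces a linear number of turns. To obtain intermediate growth we need a different construction, in which $k$ tests matter only on inputs that are long compared with $k$. We first set up a convenient way of encoding computations.

Let $\Gamma$ be an alphabet and $\#,\top\notin\Gamma$. A \emph{sweeper} is a function $\theta:\Gamma^*\to(\Gamma\cup\{\top\})^*$ computed by a deterministic one-way finite transducer, which may emit a last string at the end of its input. A \emph{history} of $x\in\Gamma^*$ is a string $x_1\#\cdots x_t\#$, with $t\ge1$ and \emph{rows} $x_i\in\Gamma^*$, such that
\[
x_1=x,\qquad x_{i+1}=\theta(x_i)\ \mbox{ for }1\le i<t,\qquad\theta(x_t)=\top .
\]
The sweeper \emph{accepts} $x$ if $x$ has a history, which is then unique. We extend $\theta$ to $(\Gamma^*\#)^+$ by applying it to each row and keeping the separators. Comparing rows, we see that for $u\in(\Gamma^*\#)^+$,
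\begin{equation}
\label{eq:shift}
u\mbox{ is the history of }x\quad\mbox{if and only if}\quad x\#\theta(u)=u\top\# .
\end{equation}

From now on, alphabets contain the letters $0$ and $1$. Let $\langle x\rangle$ be obtained from $x$ by replacing each maximal run of $1$'s by its length, written in binary with two new digits. Put $\|x\|=|\langle x\rangle|$. We call a language \emph{easy} if membership of $x$ can be decided from $\langle x\rangle$ in polynomial time.

\begin{lemma}
\label{lem:sweeper}
From a Turing machine accepting $Z\subseteq\Delta^*$ one can construct a sweeper $\theta$, over some $\Gamma\supseteq\Delta$, such that:
\begin{enumerate}
\item the strings of $\Delta^*$ accepted by $\theta$ are exactly those of $Z$;
\item the set of their histories is easy, and its complement is accepted by a $1$-turn \oca.
\end{enumerate}
If $Z$ is easy, then $\theta$ can be chosen so that, for some polynomial $p$, the history $u$ of each $x\in Z$ satisfies $|u|\le2|x|+p(\|x\|)$ and $\|u\|\le p(\|x\|)$.
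\end{lemma}
\begin{proof}
Take a deterministic one-tape machine that accepts $\langle x\rangle$ exactly when $x\in Z$, in polynomial time if $Z$ is easy. We may assume that it never writes the letter $1$, that its tape is infinite only to the right, that it starts just after its input, and that it accepts only on its leftmost cell. Configurations are written as usual, with the state inside the string.

The sweeper copies its input, with the following changes. It replaces each maximal run $1^j$ by $1^{\lfloor j/2\rfloor}$ followed by the new digit for $j\bmod2$. If the row contains neither a $1$ nor a state, it appends the initial state. If the row contains a state, it performs one move of the machine, if a move is possible. The only exception is a row beginning with the accepting state, which is mapped to $\top$. All this needs only a bounded delay between input and output.

Starting from $x\in\Delta^*$, at most $\|x\|$ sweeps produce $\langle x\rangle$, and the later sweeps simulate the machine. This proves the first statement. After $i$ of the halving sweeps, the row has at most $|x|/2^i$ letters $1$ and at most $\|x\|$ other letters. If the machine runs in polynomial time, the remaining rows have total length polynomial in $\|x\|$. No run of $1$'s in the history is longer than the longest run in $x$. The two size bounds follow.

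Both a halving sweep and a move of the machine can be performed on compressed rows in polynomial time. Checking the rows in order, we see that the set of histories is easy.

Finally, a string fails to be the history of a string in $\Delta^*$ if it has the wrong form, or its last row is not mapped to $\top$, or two consecutive rows $y,y'$ satisfy $\theta(y)\ne y'$. The first two conditions are regular. For the third, an \oca\ counts the length of a guessed prefix of $\theta(y)$, and remembers the next output symbol or the fact that there is none. It then counts down on $y'$ and verifies that $y'$ is too short or differs from $\theta(y)$ at that position.
\end{proof}

Fix a sweeper $\theta$ over $\Gamma\supseteq\Delta$, and let $Z$ be the set of strings of $\Delta^*$ that it accepts. With new symbols $a,b,\$$, consider the strings
\begin{equation}
\label{eq:form}
s_1\,1\,s_2\,1\cdots s_k\,1\,0\,z\,\#\,u\,\$\,v^R,
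\end{equation}
where $k\ge1$, $s_i\in\{a,b\}^+$, $z\in\Delta^*$ and $u,v\in(\Gamma^*\#)^+$. We call $x=1^k0z$ the \emph{core} of such a string. The language $L_\theta$ consists of the strings~(\ref{eq:form}) that satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] all the $s_i$ are in $\eq$, and $u=v$;
\item[(ii)] some $s_i$ is not in $\eq$, and $x\#\theta(u)\ne v\top\#$.
\end{enumerate}
When $u=v$, by~(\ref{eq:shift}), the blocks $s_i$ affect membership only if $u$ is the history of the core. We now give an upper and a lower bound based on this observation.

\begin{theorem}
\label{th:upper}
A \dpda\ for $L_\theta$ can be constructed from $\theta$. If $\Delta^*\setminus Z$ is accepted by a $1$-turn \pda, then some \pda\ for $L_\theta$ accepts each string of $L_\theta$ in $2$ turns if its core is not in $Z$, and in $k+1$ turns otherwise.
\end{theorem}
\begin{proof}
The form~(\ref{eq:form}) is checked by the finite control. The \dpda\ pushes $x\#$ while reading it. It tests each block $s_i$ on top of the $1$'s pushed so far, and then removes whatever is left of that test. If all the blocks are in $\eq$, it pushes a marker and $u$, and compares $u$ with $v$ while reading $v^R$. Otherwise it pushes $\theta(u)$ while reading $u$. The store then holds $x\#\theta(u)$, which is compared, from right to left, with $v\top\#$.

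The nondeterministic automaton chooses one of three strategies.
\begin{enumerate}
\item It verifies (ii) as the \dpda\ does, but tests only one guessed block. This takes at most $2$ turns.
\item It verifies $x\notin Z$, ignoring the letters $a$ and $b$, and then $u=v$. This takes at most $2$ turns.
\item It verifies (i), in $k+1$ turns.
\end{enumerate}
The first and third strategies clearly accept only strings of $L_\theta$. Suppose that the second succeeds. If all the blocks are in $\eq$, then (i) holds. Otherwise (ii) holds, because $x$ has no history and so $x\#\theta(u)\ne u\top\#$ by~(\ref{eq:shift}).

Conversely, a string satisfying (ii) is accepted by the first strategy. A string satisfying (i) is accepted by the third and, if its core is not in $Z$, by the second.
\end{proof}

\begin{theorem}
\label{th:lower}
For each \pda\ $\ma M$ accepting $L_\theta$ there is a constant $c$ such that, if $x=1^k0z\in Z$ has history $u$ and $k\ge1$, then $\turn_{\ma M}(c|u|)\ge k/2$.
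\end{theorem}
\begin{proof}
Consider the strings~(\ref{eq:form}) with these $k,z,u$ and with $v=u$. By~(\ref{eq:shift}), none of them satisfies~(ii). So such a string is in $L_\theta$ if and only if all the $s_i$ are in $\eq$. Apply Lemma~\ref{lem:lower} with $y_0=\varepsilon$, $y_1=\cdots=y_{k-1}=1$ and $y_k=10z\#u\$u^R$. Since $u$ begins with $x\#$, we have $k\le\ell\le4|u|$.
\end{proof}

These bounds determine the exact degree of the ultralinearity problem.

\begin{corollary}
\label{cor:sigma}
Deciding whether the language of a \dpda\ is ultralinear is $\Sigma^0_2$-complete. The size trade-off from \dpda s accepting ultralinear languages to finite-turn \pda s is not recursive.
\end{corollary}
\begin{proof}
Being finite-turn is a decidable property of a \pda~\cite{GS66}. Ultralinearity says that some finite-turn \pda\ agrees with the given automaton on all strings, so it is in $\Sigma^0_2$.

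Finiteness of a recursively enumerable set $W$ of positive integers is $\Sigma^0_2$-complete~\cite{Rog67}. Given $W$, apply Lemma~\ref{lem:sweeper} to $Z=\{1^k0\mid k\in W\}$. If $W$ is finite, the complement of $Z$ is regular and $L_\theta$ is ultralinear by Theorem~\ref{th:upper}. If $W$ is infinite, $L_\theta$ is not ultralinear by Theorem~\ref{th:lower}.

The second statement follows by an argument of Hartmanis~\cite{Har80}. Given a recursive bound, we could list the finite-turn \pda s within the bound and search, for each of them, for a string on which it disagrees with the given \dpda. Non-ultralinearity would then be recursively enumerable, contrary to the first statement.
\end{proof}

\section{A Hierarchy of Deterministic Languages}
\label{sec:hie}

To obtain a prescribed growth rate, we apply Lemma~\ref{lem:sweeper} twice. The first application produces cores whose length is tied to $k$ and whose errors can be found with one turn. The second produces histories of these cores that are longer only by a constant factor.

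\begin{theorem}
\label{th:spectrum}
Let $f:\IN\to\IN$ be nondecreasing and unbounded, with $f(n)\le n$, and computable in polynomial time from the binary representation of $n$. There is a deterministic context-free language $L$ such that:
\begin{itemize}
\item $L$ is accepted in $f(n)+2$ turns;
\item for each \pda\ $\ma M$ accepting $L$ there is a constant $c$ such that $\turn_{\ma M}(n)\ge\frac12f(\lfloor n/c\rfloor)$ for all large $n$.
\end{itemize}
In particular, if $f(2n)=O(f(n))$, then $L$ has turn complexity $\Theta(f(n))$.
\end{theorem}
\begin{proof}
The language $Y=\{1^k01^m\mid1\le k\le f(m)\}$ is easy. Apply Lemma~\ref{lem:sweeper} to $Y$, and let $Z$ be the set of histories of the strings in $Y$. Then $Z$ is easy, and its complement is accepted by a $1$-turn \oca. Apply the lemma again, to $Z$, with a fresh separator and fresh auxiliary symbols. Let $\theta$ be the resulting sweeper and put $L=L_\theta$. By Theorem~\ref{th:upper}, $L$ is deterministic.

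Consider a string of $L$ of length $n$. If its core is not in $Z$, two turns suffice. Otherwise the core begins with a string $1^k01^m\in Y$, where $k$ is the number of blocks. Then $m\le n$ and $k\le f(m)\le f(n)$, and $k+1$ turns suffice. This proves the upper bound.

For the lower bound, let $m$ be so large that $k=f(m)\ge1$. The string $y=1^k01^m$ is in $Y$. Since $k\le m$, we have $|y|=O(m)$ and $\|y\|=O(\lg m)$. By Lemma~\ref{lem:sweeper}, its history $x\in Z$ has length $O(m)$, and $\|x\|$ is bounded by a polynomial in $\lg m$. By the same lemma, the history $u$ of $x$ under $\theta$ has length $O(m)$. As $x$ begins with $1^k0$, Theorem~\ref{th:lower} gives an integer $c$, independent of $m$, such that $\turn_{\ma M}(cm)\ge f(m)/2$. Now take $m=\lfloor n/c\rfloor$.

If $f(2n)=O(f(n))$, then $f(n)=O(f(\lfloor n/c\rfloor))$ for each fixed $c$, which gives the last statement.
\end{proof}

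\begin{corollary}
\label{cor:hie}
There are deterministic context-free languages of turn complexity $\Theta(n^\alpha)$ for each rational $0<\alpha<1$, of turn complexity $\Theta(\lg^{(j)}n)$ for each $j\ge1$, and of turn complexity $\Theta(\lg^*n)$.

Furthermore, for each computable, nondecreasing and unbounded $g:\IN\to\IN$, some deterministic context-free language is accepted in $g(n)+2$ turns but is not ultralinear.
\end{corollary}
\begin{proof}
The integer parts of the listed functions, set to $0$ on the finitely many arguments where they are undefined or negative, satisfy all the hypotheses of Theorem~\ref{th:spectrum}.

For the last statement, fix a machine that computes $g(0),g(1),\ldots$ one after another, and run it for $\lfloor\lg(n+1)\rfloor$ steps. Let $f(n)$ be the largest value of $\min(i,g(i))$ among the arguments $i$ completed in this time, or $0$ if there is none. Then $f$ is nondecreasing, unbounded and computable in polynomial time, and $f(n)\le\min(n,g(n))$. Apply Theorem~\ref{th:spectrum} to $f$.
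\end{proof}

None of these languages is ultralinear, so by~\cite{Pig26b} no \dpda\ accepts any of them in $o(n)$ turns. On a deterministic language, therefore, nondeterminism can reduce the number of turns from linear to any of the above rates, with no further reduction possible.

\section{Concluding Remarks}
\label{sec:conclu}

We have shown that restricting the language to be deterministic removes neither the undecidability of turn complexity nor its intermediate growth rates. Some questions remain.

Among the full trios that contain $\ma O_1$ but not all context-free languages, Theorem~\ref{th:trio} leaves out only those that contain all languages of finite index and miss a one-counter language. The main example is the family of languages of finite index itself. We do not know whether its containment problem is decidable.

The languages of Section~\ref{sec:lin} are accepted by \doca s, whereas those of Section~\ref{sec:hie} use a full pushdown store to compare $u$ with $v$. It is open whether a deterministic one-counter language can have unbounded sublinear turn complexity.

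Finally, both constructions let the outcome of a test change the way in which the store is used afterwards. This is impossible in a visibly pushdown automaton, where the input letters dictate the pushes and pops. It would be interesting to know whether linearity is decidable for these automata.

\end{document}
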